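\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mat}{\mathbb{C}^{2\times 2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}

\begin{document}
\title[The characterization of the pentablock]{A short proof of the characterization of the pentablock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Agler, Lykova and Young that describes the \emph{pentablock}
\[
\PP=\{(a_{21},\tr A,\det A): A=[a_{ij}]\in\mat,\ \|A\|<1\}
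\]
in five equivalent ways. We write the two eigenvalues as $\ph(\ga)$ and $\ph(-\ga)$ for an explicit M\"obius function $\ph$. Two elementary identities for $\ph$ then reduce all three numerical criteria to one inequality, and supply a matrix of norm less than one whenever that inequality holds. We need no differentiation, and one matrix formula serves for every point of $\PP$.
\end{abstract}

\maketitle

\section*{Contents}

\ref{intro}. Introduction \hfill Page \pageref{intro}

\ref{moebius}. A M\"obius function and two identities \hfill\pageref{moebius}

\ref{radius}. Three formulae for one radius \hfill\pageref{radius}

\ref{contractions}. A family of strict contractions \hfill\pageref{contractions}

\ref{mainproof}. The pentablock and the unit ball of $\mu$ \hfill\pageref{mainproof}

\ref{conclusions}. Conclusions \hfill\pageref{conclusions}

References \hfill\pageref{refs}

\section{Introduction}\label{intro}

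In this paper we give a short derivation of the known criteria for membership of the \emph{pentablock}. This is the domain $\PP=\pi(\B)$ in $\C^3$, where
\[
\pi(A)=(a_{21},\tr A,\det A)\qquad\text{for } A=[a_{ij}]\in\mat
\]
and $\B$ is the set of $2\times2$ matrices of operator norm less than $1$.

Agler, Lykova and Young \cite{ALY} introduced $\PP$ in order to study a case of the $\mu$-synthesis problem of robust control. The relevant structured singular value $\mu$ is given by
\[
\frac1{\mu(A)}=\inf\left\{\|X\|: X=\begin{bmatrix}z&w\\0&z\end{bmatrix},\ z,w\in\C,\ \det(1-AX)=0\right\},
\]
with $\mu(A)=0$ if there is no such $X$. We write $\D$ for the open unit disc, we identify scalars with multiples of the identity matrix, and for $z\in\D$ we put
\[
\Psi_z(a,s,p)=\frac{a(1-|z|^2)}{1-sz+pz^2}.
\]
Here is the result to be proved \cite[Theorems 1.1 and 5.2]{ALY}.

\begin{theorem}[Agler, Lykova and Young]\label{main}
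Suppose that $a\in\C$ and $\la_1,\la_2\in\D$, and put
\[
s=\la_1+\la_2,\qquad p=\la_1\la_2,\qquad \beta=\frac{s-\bar sp}{1-|p|^2}.
\]
Then these five conditions are equivalent.
\begin{enumerate}
\item $(a,s,p)\in\PP$;
\item $(a,s,p)=\pi(A)$ for some $A\in\mat$ with $\mu(A)<1$;
\item $|a|<\left|1-\dfrac{\half s\bar\beta}{1+\sqrt{1-|\beta|^2}}\right|$;
\item $|a|<\half|1-\bar\la_2\la_1|+\half(1-|\la_1|^2)^{1/2}(1-|\la_2|^2)^{1/2}$;
\item $\sup_{z\in\D}|\Psi_z(a,s,p)|<1$.
\end{enumerate}
\end{theorem}

The proof in \cite{ALY} rests on three separate calculations. The supremum in (5) is found by an analysis of critical points, the bounds in (3) and (4) are shown to agree by expansion in $\la_1$ and $\la_2$, and (1) is deduced from (4) by two matrix constructions, chosen according to the size of $|a|$. Biswas, Pal and Tomar adapt the first and third of these to the \emph{hexablock}, a related domain in $\C^4$; see \cite[Proposition 2.1]{BPT} and \cite[Section 2]{BPT2}.

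We replace all three calculations by one change of variable, which moves $\la_1,\la_2$ to a pair of opposite points. This normalisation is known: see \cite[Lemma 2.9]{BBM} for the symmetrised bidisc and \cite[Theorem 5.2]{Y} for the tetrablock. The work closest to ours is that of Edigarian \cite[Sections 3 and 4]{E}, who uses such a normalisation to evaluate the two-variable analogue, for the hexablock, of the supremum in (5). He obtains the normalising map by differentiating at a maximum point. On the section corresponding to $\PP$ he arrives at the bound in (4), and he then quotes from \cite{ALY} the equivalence of (1) and (4) \cite[Section 8.1]{E}.

Three further ingredients come from \cite{ALY} itself. M\"obius functions of matrices are used in Section 7 of that paper to produce automorphisms of $\PP$. The matrix \eqref{defB} below occurs in its Example 12.5, in connection with analytic lifting. Our treatment of $\mu$ follows the necessity half of its Proposition 3.1. All of these references are for attribution only; the proof below quotes no result from them.

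\section{A M\"obius function and two identities}\label{moebius}

Let $a,\la_1,\la_2,s,p,\beta$ be as in Theorem \ref{main}. The first lemma says that the hyperbolic midpoint of $\la_1$ and $\la_2$ can be read off from condition (3).

\begin{lemma}\label{midpoint}
We have $|\beta|<1$. If
\[
\al=\frac{\beta}{1+\sqrt{1-|\beta|^2}}\qquad\text{and}\qquad \ph(z)=\frac{z+\al}{1+\bar\al z},
\]
then $\la_1=\ph(\ga)$ and $\la_2=\ph(-\ga)$ for some $\ga\in\D$.
\end{lemma}

\begin{proof}
Let $r_j=|\la_j|$. Since $r_1+r_2<1+r_1r_2$,
\[
|s-\bar sp|=|\la_1(1-r_2^2)+\la_2(1-r_1^2)|\le(r_1+r_2)(1-r_1r_2)<1-|p|^2.
\]
Thus $\beta$ and $\al$ lie in $\D$, and $\ph$ is an automorphism of $\D$. The definitions of $\beta$ and $\al$ give $s=\beta+\bar\beta p$ and $(1+|\al|^2)\beta=2\al$. Hence
\[
\ph^{-1}(\la_1)+\ph^{-1}(\la_2)
=\sum_{j=1}^2\frac{\la_j-\al}{1-\bar\al\la_j}
=\frac{(1+|\al|^2)s-2\al-2\bar\al p}{(1-\bar\al\la_1)(1-\bar\al\la_2)}=0,
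\]
and we may take $\ga=\ph^{-1}(\la_1)$.
\end{proof}

Define the nonzero number
\[
\rho=\frac{1-|\al|^2}{1-\bar\al^2\ga^2}.
\]
We shall see that each condition of the theorem is equivalent to $|a|<|\rho|$. For $Z\in\B$ let $\ph(Z)=(Z+\al)(1+\bar\al Z)^{-1}$. The first of the next two identities is classical.

\begin{lemma}\label{identities}
If $Z,W$ both belong to $\D$, or both to $\B$, then
\begin{equation}\label{kernel}
1-\ph(W)^*\ph(Z)=(1-|\al|^2)(1+\al W^*)^{-1}(1-W^*Z)(1+\bar\al Z)^{-1}.
\end{equation}
In particular $\ph(\B)\subset\B$. If moreover $Z^2=\ga^2$, then
\begin{equation}\label{affine}
\ph(Z)=\half s+\rho Z.
\end{equation}
\end{lemma}

\begin{proof}
With the inverses cleared, equation \eqref{kernel} reads
\[
(1+\al W^*)(1+\bar\al Z)-(W^*+\bar\al)(Z+\al)=(1-|\al|^2)(1-W^*Z),
\]
which holds by expansion. For $W=Z\in\B$ it shows that $1-\ph(Z)^*\ph(Z)$ is positive definite, so that $\ph(Z)\in\B$.

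If $Z^2=\ga^2$ then $(1+\bar\al Z)(1-\bar\al Z)=1-\bar\al^2\ga^2$, whence
\[
\ph(Z)=\frac{(Z+\al)(1-\bar\al Z)}{1-\bar\al^2\ga^2}=\frac{\al-\bar\al\ga^2}{1-\bar\al^2\ga^2}+\rho Z.
\]
Averaging over the two scalars $Z=\pm\ga$ identifies the constant term:
\begin{equation}\label{halfs}
\half s=\frac{\al-\bar\al\ga^2}{1-\bar\al^2\ga^2}.
\end{equation}
This proves equation \eqref{affine}.
\end{proof}

\section{Three formulae for one radius}\label{radius}

\begin{proposition}\label{three}
The right hand sides of {\rm(3)} and {\rm(4)} both equal $|\rho|$. The supremum in {\rm(5)} equals $|a|/|\rho|$ and is attained at $z=\bar\al$.
\end{proposition}

\begin{proof}
The right hand side of (3) is $|1-\half s\bar\al|$, and $1-\half s\bar\al=\rho$ by equation \eqref{halfs}.

Let $g(u)=(1-|\al|^2)^{1/2}/|1+\bar\al u|$, so that $g(\ga)g(-\ga)=|\rho|$. By equation \eqref{kernel},
\begin{equation}\label{modulus}
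|1-\overline{\ph(u)}\ph(v)|=g(u)g(v)\,|1-\bar uv|\qquad\text{for } u,v\in\D.
\end{equation}
The choices $u,v\in\{\ga,-\ga\}$ give
\begin{align*}
|1-\bar\la_2\la_1|&=|\rho|(1+|\ga|^2),\\
(1-|\la_1|^2)^{1/2}(1-|\la_2|^2)^{1/2}&=|\rho|(1-|\ga|^2).
\end{align*}
The right hand side of (4) is the mean of these two numbers, namely $|\rho|$.

Any $z\in\D$ can be written $z=\overline{\ph(u)}$ with $u\in\D$. By equation \eqref{modulus} again,
\[
|\Psi_z(a,s,p)|=\frac{|a|(1-|z|^2)}{|1-z\la_1|\,|1-z\la_2|}
=\frac{|a|}{|\rho|}\cdot\frac{1-|u|^2}{|1-\bar u^2\ga^2|}.
\]
The last fraction is at most $1$, and it equals $1$ when $u=0$, that is, when $z=\bar\al$.
\end{proof}

\section{A family of strict contractions}\label{contractions}

\begin{proposition}\label{construct}
If $|a|<|\rho|$ then $(a,s,p)=\pi(A)$ for some $A\in\B$.
\end{proposition}

\begin{proof}
Let $c=a/\rho$ and $d=(1-|c|^2)^{1/2}>0$, and define
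\begin{equation}\label{defB}
B=\begin{bmatrix}\ga&0\\0&1\end{bmatrix}
\begin{bmatrix}d&\bar c\\c&-d\end{bmatrix}
\begin{bmatrix}1&0\\0&\ga\end{bmatrix}
=\begin{bmatrix}\ga d&\ga^2\bar c\\c&-\ga d\end{bmatrix}.
\end{equation}
The middle factor is unitary and the outer factors are contractions. Let $x\in\C^2$ be a unit vector. If $x_2\ne0$ then the right hand factor strictly shortens $x$, while if $x_2=0$ then $\|Bx\|^2=|\ga|^2d^2+|c|^2<1$. Hence $B\in\B$.

Since $\tr B=0$ and $\det B=-\ga^2$, the eigenvalues of $B$ are $\pm\ga$, and $B^2=\ga^2$. By Lemma \ref{identities}, the matrix
\[
A=\ph(B)=\half s+\rho B
\]
belongs to $\B$. Its $(2,1)$ entry is $\rho c=a$, and its eigenvalues are $\half s\pm\rho\ga=\ph(\pm\ga)$, which are $\la_1$ and $\la_2$. Thus $\pi(A)=(a,s,p)$.
\end{proof}

\section{The pentablock and the unit ball of $\mu$}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
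By Proposition \ref{three}, each of (3), (4) and (5) is equivalent to the inequality $|a|<|\rho|$, and by Proposition \ref{construct} this inequality implies (1). It remains to prove that (1) $\Rightarrow$ (2) $\Rightarrow$ (5).

\smallskip
\noindent(1) $\Rightarrow$ (2) If $\det(1-AX)=0$ then $1\le\|AX\|\le\|A\|\,\|X\|$. Hence $\mu(A)\le\|A\|$ for every $A$.

\smallskip
\noindent(2) $\Rightarrow$ (5) Let $A$ be as in (2). For $X=\begin{bmatrix}z&w\\0&z\end{bmatrix}$ we have
\begin{equation}\label{det}
\det(1-AX)=1-\tr(AX)+\det(AX)=1-sz+pz^2-aw.
\end{equation}
Suppose that (5) fails. Then $a\neq0$ and, by Proposition \ref{three}, $|\Psi_z(a,s,p)|\ge1$ for $z=\bar\al$. Take this $z$, and take $w=(1-sz+pz^2)/a$. Then $\det(1-AX)=0$ and $|w|\le1-|z|^2$. The Hermitian matrix $1-X^*X$ has $(1,1)$ entry $1-|z|^2>0$ and determinant $(1-|z|^2)^2-|w|^2\ge0$, so it is positive semidefinite. Thus $\|X\|\le1$, which contradicts $\mu(A)<1$.
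\end{proof}

The form of the theorem that is used in $\mu$-synthesis follows at once.

\begin{corollary}
A matrix $A\in\mat$ satisfies $\mu(A)<1$ if and only if $\pi(A)\in\PP$. In particular $\PP=\{\pi(A):\mu(A)<1\}$.
\end{corollary}

\begin{proof}
If $\mu(A)<1$ then $\det(1-zA)\ne0$ whenever $|z|\le1$. The eigenvalues of $A$ therefore lie in $\D$, and Theorem \ref{main} gives $\pi(A)\in\PP$. Conversely, let $\pi(A)=\pi(A')$ with $A'\in\B$. The expansion \eqref{det} is valid for every matrix with image $(a,s,p)$ under $\pi$, and so $\mu(A)=\mu(A')\le\|A'\|<1$.
\end{proof}

\section{Conclusions}\label{conclusions}

When $s=0$, conditions (3), (4) and (5) all say that $|a|<1$, and the matrix \eqref{defB} realises every such $a$. The general case is the image of this one under $\ph$. On the square roots of $\ga^2$, whether scalars or matrices, $\ph$ acts as the affine map $Z\mapsto\half s+\rho Z$, and so it multiplies the $(2,1)$ entry by $\rho$. This is why the fibre of $\PP$ over $(s,p)$ is a disc of radius $|\rho|$.

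The simplification comes from this observation and from the order of the argument. In \cite[Proposition 4.2]{ALY} the point $\bar\al$ is the outcome of an extremal problem, as is the corresponding point in \cite{E}. Here $\al$ is written down at the outset, and one line shows that it makes the eigenvalues opposite. The extremal problem then becomes the inequality $1-|u|^2\le|1-\bar u^2\ga^2|$. The two steps of \cite{ALY} that are not reproved in \cite{E} become equally short. The bounds in (3) and (4) need no direct comparison, since each is evaluated as $|\rho|$. The two matrix constructions, with their determinant calculations and the verification that their ranges overlap, give way to the single product \eqref{defB}.

\end{document}
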